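\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\edim}{edim}

\title{Constructibility of the lagrangian de Rham complex\\
by hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sevenheck and van Straten that the
deformation complex of a lagrangian variety satisfying condition~P has
constructible cohomology. Cocycles are extended from small balls to larger
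ones by pulling them back along hamiltonian flows. An example shows that,
over the real numbers, condition~P must be imposed on the complexification.
\end{abstract}

\section{Introduction}

Sevenheck and van Straten \cite{SvS} attached to a singular lagrangian variety
$L$ a complex $\cC^\bullet$ whose cohomology describes the deformations of
$L$. They proved that this cohomology is constructible under a hypothesis on
embedding dimensions, called condition~P. The purpose of this note is to give
a simpler proof of that result, which is theorem~\ref{thmFinite} below.

The proof in \cite{SvS} splits smooth factors off $L$, computes the complex of
a product by power series, and patches hamiltonian fields into a $C^\infty$
vector field transversal to a sphere. It then applies a finiteness criterion
from \cite{vS}, which rests on the theorem of Kiehl and Verdier. Garay extended
this argument to families \cite{Ga1}. He also gave a criterion based on Whitney
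stratifications, whose absolute case needs only Schwartz's theorem in place of
Kiehl--Verdier \cite{Ga2}. In these proofs the flow that shrinks the ball is
not holomorphic, so it does not act on $\cC^\bullet$. One has to work with the
non-coherent cohomology sheaves and return to the complex through
hypercohomology.

We use the hamiltonian fields one at a time. Each flow acts on $\cC^\bullet$
and is homotopic to the identity. This gives local constancy along the strata.
It also gives a formula that extends a cocycle, up to a coboundary, across a
small piece of a sphere (lemma~\ref{lemGlue}). The product decomposition, the
global vector field, the spectral sequences and the finiteness criteria all
drop out, and no restriction map has to be proved injective.

The ingredients are classical. The homotopy is Cartan's formula for Lie
algebroids \cite{Ri}. Enlarging a domain piece by piece is the bump method of
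Grauert and Andreotti \cite{Gr,AG}, and the final compactness argument is that
of Cartan and Serre \cite{CS}. Hamiltonian fields transversal to a sphere are
already used in \cite{SvS,Ga1}, and the comparison of concentric balls also
underlies Kashiwara's constructibility theorem \cite{Ka}. Our contribution is
to combine the homotopy with the bump method.

Throughout, $M$ is an analytic symplectic manifold of dimension $2n$ over
$\dK=\dC$ or $\dR$, and $L\subset M$ is a lagrangian subvariety: a reduced
$n$-dimensional subspace whose coherent ideal $\cI$ satisfies
$\{\cI,\cI\}\subset\cI$. We write $H_g=\{g,\cdot\,\}$. For $\dK=\dR$,
hypotheses on dimensions refer to local complexifications. This convention is
not spelled out in \cite{SvS}, but section~\ref{secEx} shows that the theorem
is false if only real points are counted, with either analytic or $C^\infty$
functions. We take $\dK=\dC$ in the proofs and deduce the real case at the end
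of section~\ref{secFin}. Section~\ref{secDef} treats the interpretation of the
low cohomology sheaves, for completeness; it is not used afterwards.

\section{The complex $\cC^\bullet$ and hamiltonian flows}

\begin{definition}
Let $\cC^p=\mathcal{H}om_{\cO_L}(\bigwedge^p\cI/\cI^2,\cO_L)$ be the sheaf of
alternating $\cO_M$-multilinear $p$-forms on $\cI$ with values in $\cO_L$. Put
\begin{align*}
(\delta c)(h_0,\dots,h_p)={}&
\sum_a(-1)^a\{h_a,c(\dots,\widehat h_a,\dots)\}\\
&+\sum_{a<b}(-1)^{a+b}
c(\{h_a,h_b\},\dots,\widehat h_a,\dots,\widehat h_b,\dots).
\end{align*}
\end{definition}

This is the complex of \cite{SvS}, up to the overall sign of $\delta$. We
regard its terms as coherent sheaves on $M$, zero outside $L$, and set
$\cC^{-1}=0$. The cohomology sheaves are denoted by $\cH^p$. For $U\subset M$
open, $Z^p(U)$ and $H^p(U)$ denote the cocycles and the cohomology of the
complex of sections $\cC^\bullet(U)$.

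All questions are local, so we work in a coordinate ball $B$ on which $\cI$ has
generators $f_1,\dots,f_m$. A cochain $c$ is given by its components
$c(f_{a_1},\dots,f_{a_p})$, which are subject to linear relations with
holomorphic coefficients. Thus $\cC^p(U)$ is a closed subspace of a finite
power of the Fr\'echet space $\cO_L(U)$. The map $\delta$ is continuous, being
built from multiplications and the derivations $H_{f_a}$. Restriction to a
relatively compact open subset is a compact operator, by Montel's theorem. See
\cite[Ch.~V and VIII]{GR} for these standard properties of $\cO_L(U)$.

\begin{lemma}\label{lemCartan}
Let $g\in\cI(B)$. The local flow $\varphi_t$ of $H_g$ preserves $\cI$ and acts
on the complex $\cC^\bullet$ by pull-back. If $c\in Z^p(U)$ and $V$ is an open
set with $\varphi_t(V)\subset U$ for $0\le t\le1$, then
$\varphi_1^*c-c\in\delta\,\cC^{p-1}(V)$.
\end{lemma}

\begin{proof}
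For the column $f=(f_a)$ we have $\{g,f\}=Af$ with a holomorphic matrix $A$.
So $f\circ\varphi_t$ solves a linear differential equation in $t$, and
$f\circ\varphi_t=Y_tf$ with $Y_t(x)$ invertible and holomorphic in $(t,x)$.
Hence $\varphi_t$ preserves $\cI$. It also preserves the bracket, so
\[
(\varphi_t^*c)(h_1\circ\varphi_t,\dots,h_p\circ\varphi_t)
=c(h_1,\dots,h_p)\circ\varphi_t
\]
defines a map of complexes. The components of $\varphi_t^*c$ are holomorphic in
$(t,x)$, since $Y_t^{-1}$ is. The derivative of $\varphi_t^*c$ at $t=0$ is the
cochain
\[
(h_1,\dots,h_p)\longmapsto
\{g,c(h_1,\dots,h_p)\}-\sum_a c(h_1,\dots,\{g,h_a\},\dots,h_p).
\]
By the definition of $\delta$, this is $\delta\iota_gc+\iota_g\delta c$, where
$\iota_gc=c(g,\dots)$. For a cocycle the group law therefore gives
$\frac{d}{dt}\varphi_t^*c=\delta\varphi_t^*\iota_gc$, and on $V$ we obtain
\[
\varphi_1^*c-c=\delta\int_0^1\varphi_t^*\iota_gc\,dt.\qedhere
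\]
\end{proof}

\section{Deformations}\label{secDef}

Fix $x\in L$ and write $O=\cO_{M,x}$ and $I=\cI_x$. A lagrangian deformation
over a local Artin $\dK$-algebra $A$ is an ideal $J\subset O\otimes A$ that
lifts $I$, has $A$-flat quotient, and is closed under the $A$-bilinear bracket.

\begin{theorem}[cf.\ {\cite[theorem 1]{SvS}}]\label{thmDef}
\leavevmode
\begin{enumerate}
\item $\cH^0=\dK_L$.
\item $\cH^1_x$ is the space of first order lagrangian deformations of $(L,x)$
modulo those induced by hamiltonian vector fields.
\item Let $A'\to A$ be a surjection of local Artin algebras with
one-dimensional kernel $\dK\eps$. A lagrangian deformation over $A$ that has a
flat lift to $A'$ determines a class in $\cH^2_x$. This class vanishes if and
only if there is a lagrangian lift.
\end{enumerate}
\end{theorem}

\begin{proof}
At smooth points of $L$, the fields $H_g$ with $g\in\cI$ span the tangent
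space. A function killed by $\delta$ is therefore constant on each irreducible
component, hence locally constant. This proves the first assertion.

Let $J'$ be a flat lift of a lagrangian deformation $J$. Flatness gives
$J'/\mathfrak m_{A'}J'=I$ and $J'\cap\eps O=\eps I$, and involutivity of $J$
gives $\{J',J'\}\subset J'+\eps O$. So for $F,G\in J'$ lifting $f,g\in I$, the
congruence
\[
\{F,G\}\equiv\eps\,\kappa(f,g)\pmod{J'}
\]
defines an element $\kappa(f,g)\in O/I$ that depends only on $f$ and $g$. The
Leibniz rule shows that $\kappa\in\cC^2_x$. If $E\in J'$ lifts $e$, then
\[
\{E,\{F,G\}\}\equiv
\eps\bigl(\kappa(e,\{f,g\})+\{e,\kappa(f,g)\}\bigr)\pmod{J'},
\]
so the Jacobi identity gives $\delta\kappa=0$.

The flat lifts of $J$ form a torsor under $\mathrm{Hom}_O(I,O/I)=\cC^1_x$, where
$\psi$ replaces each $F$ by $F+\eps\psi(f)$ \cite[theorem~6.2]{Ha}. This
replacement adds
\[
\{f,\psi(g)\}-\{g,\psi(f)\}-\psi(\{f,g\})=(\delta\psi)(f,g)
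\]
to $\kappa(f,g)$. Since $J'$ is involutive exactly when $\kappa=0$, the third
assertion follows.

Taking $A=\dK$ and $J'=I\otimes A'$, we see that the first order lagrangian
deformations are the $1$-cocycles. The field $H_u$ induces the cocycle
$f\mapsto\{u,f\}$, which is $-\delta u$. This proves the second assertion.
\end{proof}

\paragraph{Remark:} The preprint version of \cite{SvS} states the third
assertion without assuming a flat lift. It uses the expression
$\{\psi(f),\psi(g)\}$, which is not defined on $\cO_L$, and we do not claim
that version. The form above implies the unobstructedness statement that the
authors give later in \cite[theorem~2]{SvS2}.

\section{Finiteness of the cohomology}\label{secFin}

\begin{theorem}[{\cite[theorem 2]{SvS}}]\label{thmFinite}
Put $S_k=\{x\in L\mid\edim_xL=2n-k\}$ for $0\le k\le n$. Assume
\emph{condition~P}: $\dim S_k\le k$ for all $k$. Then every $\cH^p$ is
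constructible with respect to the $S_k$. That is, it is locally constant on
each $S_k$ and its stalks are finite-dimensional over $\dK$.
\end{theorem}

We use three classical results.
\begin{itemize}
\item \emph{Curve selection} \cite{Lo}. If $0$ lies in the closure of a
semianalytic set $X\subset\dR^N$, there is a real analytic arc $\gamma$ with
$\gamma(0)=0$ and $\gamma(t)\in X$ for small $t>0$.
\item \emph{Cartan's theorem B} \cite[Ch.~VIII]{GR}, in the following form. If
$U,V\subset\dC^N$ are open, $U\cup V$ is convex and $\cF$ is coherent on
$U\cup V$, then every section of $\cF$ on $U\cap V$ is the difference of a
section on $U$ and a section on $V$.
\item \emph{Schwartz's theorem} \cite{Sch}. A continuous linear map of
Fr\'echet spaces that differs from a surjective one by a compact operator has
finite-dimensional cokernel.
\end{itemize}

We begin with the geometric content of condition~P. The set $S_k$ consists of
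the points of $L$ where the Jacobian matrix of $(f_a)$ has rank $k$. It is
therefore a locally closed analytic set, and for $x\in S_k$ the span $D_x$ of
the vectors $H_{f_a}(x)$ has dimension $k$.

\begin{lemma}\label{lemStrata}
$S_k$ is a manifold with tangent spaces $D_x$, and $\cH^p$ is locally constant
on it.
\end{lemma}

\begin{proof}
Let $x\in S_k$. Number the generators so that $H_{f_1}(x),\dots,H_{f_k}(x)$ is
a basis of $D_x$. Let $\varphi^j$ be the flow of $H_{f_j}$, and put
$\Phi_t=\varphi^1_{t_1}\circ\dots\circ\varphi^k_{t_k}$ for $t$ in a small
polydisc $\Delta\subset\dC^k$. Choose a small submanifold $T\subset M$ through
$x$ with tangent space complementary to $D_x$. Then $(t,y)\mapsto\Phi_t(y)$
identifies $\Delta\times T$ with a neighborhood of $x$. The flows preserve
$\cI$, hence the embedding dimension, so $S_k$ corresponds to
$\Delta\times(S_k\cap T)$. By condition~P, the set $S_k\cap T$ is discrete.
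Thus $t\mapsto\Phi_t(x)$ parametrizes $S_k$ near $x$, and $T_xS_k=D_x$.

Consider the isomorphisms $\Phi_t^*:\cH^p_{\Phi_t(x)}\to\cH^p_x$. Let $c$ be a
cocycle near $\Phi_s(x)$, and pass from $s$ to a nearby $t$ one coordinate at a
time. Each step inserts the time-one map of a small hamiltonian
$(t_j-s_j)f_j$. By lemma~\ref{lemCartan}, $\Phi_t^*c$ and $\Phi_s^*c$ have the
same class in $\cH^p_x$. So these isomorphisms take local sections of
$\cH^p|_{S_k}$ to locally constant functions of $t$, and they trivialize this
sheaf near $x$.
\end{proof}

It remains to bound the stalk at an arbitrary point of $L$, which we take as
the center $0$ of $B\subset\dC^{2n}$. Let $\langle\,,\rangle$ be the standard
hermitian product, and put $\rho(x)=\langle x,x\rangle$ and $B_r=\{\rho<r\}$.
From now on flows are taken in real time. The derivative of $\rho$ along the
flow of $H_g$ is $2\,\mathrm{Re}\langle H_g(x),x\rangle$.

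\begin{lemma}\label{lemInward}
There is a ball $B_{r_0}\subset B$ such that for every
$x\in B_{r_0}\setminus\{0\}$ some $g\in\cI(B)$ satisfies
$\mathrm{Re}\langle H_g(x),x\rangle<0$.
\end{lemma}

\begin{proof}
Since $g$ may be multiplied by a complex constant, it suffices to achieve
$\langle H_g(x),x\rangle\ne0$. If $x\notin L$, choose $a$ with $f_a(x)\neq0$
and take $g=\ell f_a$, with $\ell$ affine and $\ell(x)=0$. Then
$H_g(x)=f_a(x)H_\ell(x)$ can be any vector.

Suppose the claim fails at points of $L$ arbitrarily close to $0$. Then for some
$k$ the origin lies in the closure of the semianalytic set
\[
X=\{x\in S_k\setminus\{0\}\mid
\langle H_{f_a}(x),x\rangle=0\text{ for all }a\}.
\]
Choose an arc $\gamma$ by curve selection. For small $t>0$,
lemma~\ref{lemStrata} gives $\gamma'(t)\in D_{\gamma(t)}$, so
$\langle\gamma'(t),\gamma(t)\rangle=0$. Hence $\rho\circ\gamma$ is constant and
equal to $0$, which contradicts $0\notin X$.
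\end{proof}

The next lemma is the main step.

\begin{lemma}[Extension of cocycles]\label{lemGlue}
Let $U,V\subset B$ be open sets with convex union. Suppose that, for some
$g\in\cI(B)$, the flow of $H_g$ satisfies
\[
\varphi_1(V)\subset U,\qquad
\varphi_t(U\cap V)\subset U\quad(0\le t\le1).
\]
Then $H^p(U\cup V)\to H^p(U)$ is surjective.
\end{lemma}

\begin{proof}
Let $c\in Z^p(U)$. Then $\varphi_1^*c\in Z^p(V)$, and lemma~\ref{lemCartan}
gives $\varphi_1^*c-c=\delta b$ on $U\cap V$. Write $b=b_U-b_V$ by theorem~B.
The cocycles $c+\delta b_U$ on $U$ and $\varphi_1^*c+\delta b_V$ on $V$ agree on
$U\cap V$, so they define the required cocycle on $U\cup V$.
\end{proof}

Finitely many such extensions carry a class across a whole sphere.

\begin{lemma}\label{lemSphere}
For $0<r<r_0$ and all sufficiently small $\eps>0$, the restriction
$H^p(B_{r+\eps})\to H^p(B_{r-\eps})$ is surjective.
\end{lemma}

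\begin{proof}
For $x\in\partial B_r$, take $g$ from lemma~\ref{lemInward} and a compact
neighborhood $K\subset B$ of $x$ on which $\rho$ has negative derivative along
the flow. After multiplying $g$ by a small positive constant, we find an open
neighborhood $W$ of $x$ with
\[
\varphi_t(W)\subset K\quad(0\le t\le1),\qquad
\sup_W\rho\circ\varphi_1<r.
\]
Cover $\partial B_r$ by finitely many such sets $W_1,\dots,W_N$, with
corresponding compact sets $K_j$ and flows $\varphi^j$. Choose smooth functions
$\chi_j\ge0$ with compact support in $W_j$, whose sum is at most $1$ everywhere
and equals $1$ near $\partial B_r$. For $0\le j\le N$ put
\[
\rho_j=\rho-2\eps(\chi_1+\dots+\chi_j),\qquad U_j=\{\rho_j<r-\eps\}.
\]
The $\rho_j$ tend to $\rho$ in the $C^2$ norm as $\eps\to0$. So for small
$\eps$:
\begin{enumerate}
\item the $\rho_j$ are convex, and
$B_{r-\eps}=U_0\subset\dots\subset U_N=B_{r+\eps}\subset B$;
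\item $\varphi^j_1(W_j)\subset U_0$;
\item $\rho_{j-1}$ has negative derivative along $\varphi^j$ on $K_j$.
\end{enumerate}
The sets $U=U_{j-1}$ and $V=U_j\cap W_j$ have union $U_j$, which is convex. The
second and third properties give the two inclusions required in
lemma~\ref{lemGlue}. Hence each map $H^p(U_j)\to H^p(U_{j-1})$ is surjective,
and so is their composite.
\end{proof}

\begin{proof}[Proof of the theorem]
Local constancy is lemma~\ref{lemStrata}. For $r$ and $\eps$ as in
lemma~\ref{lemSphere}, the map
\[
Z^p(B_{r+\eps})\oplus\cC^{p-1}(B_{r-\eps})\longrightarrow Z^p(B_{r-\eps}),
\qquad(c,b)\longmapsto c|_{B_{r-\eps}}+\delta b
\]
is surjective. It differs from $(c,b)\mapsto\delta b$ by a compact operator, so
$H^p(B_{r-\eps})$ is finite-dimensional by Schwartz's theorem.

Let $E_s$ be the image of $H^p(B_s)$ in the stalk $\cH^p_0$. These subspaces
grow as $s$ decreases, and their union is $\cH^p_0$. Lemma~\ref{lemSphere}
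gives $E_{r+\eps}=E_{r-\eps}$. Thus $s\mapsto E_s$ is locally constant on
$(0,r_0)$, hence constant, and $\cH^p_0=E_{r-\eps}$ is finite-dimensional.

Finally, let $\dK=\dR$. Then $\cC^\bullet\otimes_\dR\dC$ is the restriction to
$L$ of the complex of a local complexification, and embedding dimensions at
real points are unchanged. So $\cH^p\otimes_\dR\dC$ is locally constant of
finite rank on $S_k$. The same holds for $\cH^p$, which is the subsheaf fixed
by conjugation.
\end{proof}

\paragraph{Remark:} Complexification also gives the first assertion of
theorem~\ref{thmDef} over $\dR$. The proofs of the other two are valid over
both fields.

\section{An example over the real numbers}\label{secEx}

We construct a real lagrangian surface that is smooth outside the origin and
has $\dim\cH^1_0=\infty$. Its sets of real points $S_k$ satisfy
$\dim S_k\le k$, so this weaker reading of condition~P does not suffice.

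Use coordinates $(x,y,\xi,\eta)$ on $T^*\dR^2$, put $q=x^2+y^2$, and let $L$ be
the union of the graphs of $dF_0,\dots,dF_3$ near the origin, where
\[
F_0=0,\qquad F_1=q^4,\qquad F_2=(2+x)q^4,\qquad F_3=(3+y)q^4.
\]
Its ideal $\cI$ is the intersection of four coherent involutive ideals. Write
$R=\dR\{x,y\}$. Restriction to the branches embeds $\cO_{L,0}$ in $R^4$ as an
$R$-submodule, and we put $Q=R^4/\cO_{L,0}$.

For $i\ne j$, the difference $F_i-F_j$ is $q^4$ times a unit, so its partial
derivatives generate the ideal $q^3(x,y)$. Hence the branches meet only at the
origin. As this ideal contains $q^4$, some function vanishes on the $j$-th
branch and equals $q^4$ on the $i$-th. Taking products over $j\ne i$ gives
$q^{12}Q=0$. On the other hand, the four components of an element of
$\cO_{L,0}$ agree modulo $q^3$, so $Q$ maps onto $R/(q^3)$. There is therefore
an integer $e\ge0$ with
\[
\dim q^eQ=\infty,\qquad\dim q^{e+1}Q<\infty.
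\]

For $f\in\cI_0$, the field $H_f$ acts on the $j$-th branch, up to sign, as
\[
v_j=f_\xi(x,y,dF_j)\,\partial_x+f_\eta(x,y,dF_j)\,\partial_y,
\]
and $v_j\equiv v_0$ modulo $q^3$. Taylor expansion of $f(x,y,dF_j)=0$ in the
last two variables gives $v_0(F_j)\in(q^6)$. Comparing $j=2,3$ with $j=1$, we
get $v_0(x),v_0(y)\in(q^2)$. So every $v_j$ is divisible by $q^2$, and $H_f$
maps $q^eQ$ into $q^{e+1}Q$. Since $\cI_0$ is finitely generated, the common
kernel of the $H_f$ on $Q$ is infinite-dimensional.

If $G\in R^4$ represents an element of this kernel, then $f\mapsto H_f(G)$ is a
cocycle in $\cC^1_0$, because $H_{\{f,g\}}=[H_f,H_g]$. It equals $\delta u$
only if $G-u$ is constant on each branch. These constants form a space of
dimension four, so $\dim\cH^1_0=\infty$.

\paragraph{Remark:} In the complexification all the $H_f$ vanish on the two
lines $q=\xi=\eta=0$, so condition~P fails there. The argument also applies
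with $C^\infty$ germs in place of analytic ones. Indeed, smooth germs are flat
over analytic germs \cite[Ch.~VI]{Ma}, so the intersection of the four ideals
remains finitely generated.

\end{document}
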